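# A short variational proof of free boundary regularity for planar almost-minimizers and multiphase optimal shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spolaor, Trey and Velichkov proved that planar almost-minimizers of the constrained one-phase and the two-phase Bernoulli functionals have $C^{1,\alpha}$ free boundaries. They deduced the regularity of optimal shapes in a multiphase eigenvalue problem. We give a short proof in which one truncation argument treats every type of free boundary point. It uses no epiperimetric inequality, no Harnack inequality and no viscosity solutions. It also removes the PDE hypothesis from the two-phase theorem and gives an explicit exponent.

## 1. Introduction

We write $z=(x,y)$, $e=(0,1)$, $\Sigma=\{y=0\}$ and $t^\pm=\max(\pm t,0)$. Subscripts $\pm$ are only labels.

Fix $\delta\in(0,1]$. On $B_2\subset\mathbb R^2$, let $A$ be a symmetric, uniformly elliptic matrix field, and let $Q_\pm$ be functions bounded below by a positive constant, all of class $C^{0,\delta}$. Put
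$$J(v;G)=\int_G A\nabla v\cdot\nabla v+Q_+\mathbf 1_{\{v>0\}}+Q_-\mathbf 1_{\{v<0\}} .$$
We consider two problems.

* **Two-phase.** Every $v\in H^1(B_2)$ is admissible. We set $H=\mathbb R^2$.
* **Constrained one-phase.** $H$ is an open half-plane, and $v\in H^1(B_2)$ is admissible if $v\ge0$ and $v=0$ outside $H$.

An admissible $u$ is an *almost-minimizer* if there are $C,r_1>0$ such that
$$J(u;B_r(p))\le(1+Cr^\delta)J(\tilde u;B_r(p))+Cr^{2+\delta}\tag{1}$$
whenever $p\in B_1\cap\partial\{u\ne0\}$, $r<r_1$, and $\tilde u$ is admissible and equals $u$ outside $B_r(p)$.

**Theorem A.** *Let $u$ be a Lipschitz almost-minimizer of either problem. Near each of their boundary points in $B_1$, the sets $\{u>0\}$ and $\{u<0\}$ are, up to rotation, epigraphs of $C^{1,\delta/5}$ functions.*

The unconstrained one-phase problem is included, since its almost-minimizers are nonnegative two-phase almost-minimizers.

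Next, let $\mathcal D\subset\mathbb R^2$ be a bounded open set of class $C^2$, let $q_1,\dots,q_n>0$, and consider
$$\min\Big\{\sum_{i=1}^n\big(\lambda_1(\Omega_i)+q_i|\Omega_i|\big):\ \Omega_i\subset\mathcal D\text{ open and pairwise disjoint}\Big\}.\tag{2}$$
Here $\lambda_1$ is the first Dirichlet eigenvalue. The cost ignores sets of zero capacity. As in [STV], we therefore take $\Omega_i=\{u_i>0\}$, where $u_i\ge0$ is the normalized first eigenfunction.

**Theorem B.** *If $(\Omega_1,\dots,\Omega_n)$ solves (2), then the entire boundary of each $\Omega_i$ is of class $C^{1,1/5}$.*

### Previous results

The theory begins with Alt–Caffarelli [AC] and Alt–Caffarelli–Friedman [ACF]. Theorems A and B are due to Spolaor, Trey and Velichkov [STV], with an unspecified exponent. Their two-phase theorem also assumes that $-\operatorname{div}(A\nabla u^\pm)=f_\pm$ in the phases, with $f_\pm$ Hölder continuous. Their proof uses the two epiperimetric inequalities of [SV] and the nondegeneracy theorem of [DT]. At branch points, where the phases separate, it uses the extra equation and De Silva's regularity theorem [D].

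The other known route is through viscosity solutions, and it works in every dimension. Chang-Lara and Savin [CS] treated constrained minimizers. De Philippis, Spolaor and Velichkov [DSV] treated two-phase minimizers and problem (2). These proofs rest on partial Harnack inequalities, on the regularity theory of the thin obstacle problem, and on the separate theory of one-phase points. Unconstrained one-phase almost-minimizers are treated in all dimensions in [DET] and [DS].

### What is new

The proof of Theorem A below uses only basic facts about Sobolev and harmonic functions. It rests on three observations.

1. Up to a boundary term, the energy *equals* a weighted Dirichlet integral of the deviation from a plane.
2. A single competitor, obtained by truncation, gives compactness of this deviation, minimality of its limit, and uniform convergence.
3. When the phases separate, one can insert a fictitious wall between them. A wall is then removed by odd reflection. So one-phase, two-phase, branch and wall points all obey the same improvement lemma.

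To my knowledge, the two-phase statement without an equation is also new. The proof is planar, and the exponent is not claimed to be optimal. Theorem B needs the same preliminary facts from [BuV, BoV] as in [STV].

Several ideas are borrowed. The compactness scheme and the level-set argument go back to De Giorgi and Stampacchia, and the monotonicity formula is due to Weiss [W]. The limit problems are those of [CS, DSV], and the use of the Hopf differential is classical. A variational approach for minimizers, by Andersson, Shahgholian and Weiss, is announced in [DSV]; I have not seen that work. A related use of the Sobolev inequality to exclude concentration, for stable one-phase solutions, appears in [LZ].

## 2. Linearization

In this section we work with a sequence and suppress its index. Constants may depend on the sequence, but not on the index. "Odd" and "even" refer to the variable $y$, and $\operatorname{med}$ denotes the middle one of three numbers.

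**Proposition 1.** *Let $\varepsilon\to0^+$, let the constants $\mu_\pm,Q_\pm$ converge to positive limits, and let the functions $u$ be uniformly Lipschitz on $\overline B_1$. Let $J_0$ be the functional on $B_1$ with $A=I$ and these $Q_\pm$. Assume that*
$$|u-\mu_+y^++\mu_-y^-|\le C\varepsilon,\qquad J_0(u)\le J_0(\tilde u)+C\varepsilon^5\quad\text{for all }\tilde u\in u+H^1_0(B_1).$$
*We also allow the **odd case**, in which $u$ is odd, $\mu_+=\mu_-$, $Q_+=Q_-$, and only odd $\tilde u$ are permitted.*

*Then there are fixed affine functions $P_\pm$ such that, along a subsequence,*
$$\big|u^\pm-\mu_\pm(y+\varepsilon P_\pm)^\pm\big|\le\varepsilon\big(C|z|^{3/2}+o(1)\big)\quad\text{uniformly in }B_{1/2}.\tag{3}$$
*Either $P_+=P_-$ on $\Sigma$, or $P_+(0)<P_-(0)$. In the odd case, moreover, $P_+=-P_-$ on $\Sigma$.*

### Step 1. The energy is an excess

Write $u=\mu_+v^+-\mu_-v^-$, and define $\tilde v$ from $\tilde u$ in the same way. Then $|v-y|\le M\varepsilon$ for some $M>0$. With $m_\pm=\mu_\pm^2-Q_\pm$, expanding the square gives
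$$J_0(\tilde u)=\sum_\pm\int_{\{\pm\tilde v>0\}}\big(\mu_\pm^2|\nabla\tilde v-e|^2-m_\pm\big)+2\int_{B_1}\partial_y\big(\mu_+^2\tilde v^+-\mu_-^2\tilde v^-\big).\tag{4}$$
The last integral depends only on the boundary values.

We claim that $m_\pm\ge-C\varepsilon$ and $|m_+-m_-|\le C\varepsilon$. Let $\psi=y+M\varepsilon(3|z|^2-2)$, so that $\psi\ge v$ on $\partial B_1$. The areas
$$s=|\{v>0\ge\psi\}|,\qquad s'=|\{v\ge0>\psi\}|$$
satisfy $c\varepsilon\le s\le s'\le C\varepsilon$. By (4), the competitors $\min(v,\psi^+)$ and $\min(v,\psi)$ give, respectively,
$$-m_+s\le C\varepsilon^2,\qquad m_-s'-m_+s\le C\varepsilon^2 .$$
Hence $m_+\ge-C\varepsilon$, and by symmetry $m_-\ge-C\varepsilon$. It follows that
$$(m_--m_+)s\le C\varepsilon^2-m_-(s'-s)\le C\varepsilon^2,$$
and symmetry proves the claim. In the odd case only $m_+\ge-C\varepsilon$ needs proof. For this, use the first competitor in $\{y>0\}$ and extend it oddly.

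We may change $\mu_\pm$ by $O(\varepsilon)$, since along a subsequence this only adds multiples of $y$ to $P_\pm$ in (3). After doing so and redefining $v$ and $M$, we may assume that $m_+=m_-=m\ge0$, and that
$$\text{either}\quad\textbf{(I)}\ \ m=0,\qquad\text{or}\quad\textbf{(II)}\ \ m/\varepsilon\to\infty .$$
Let $a(t)$ equal $\mu_+^2$, $m$, $\mu_-^2$ for $t>0$, $t=0$, $t<0$, respectively. Since $\nabla\tilde v=0$ a.e. on $\{\tilde v=0\}$, (4) says that, up to an additive constant, $J_0(\tilde u)$ equals $E(\tilde v;B_1)$, where
$$E(\tilde v;G)=\int_G a(\tilde v)\,|\nabla\tilde v-e|^2 .$$

### Step 2. The competitor

A *pair* on $B_\rho$, $\rho\le1$, is a couple $h=(h_+,h_-)$ of bounded $H^1$ functions with $h_+\le h_-$. In case (II) we require $h_+=h_-$. In the odd case we require $h_-(x,y)=-h_+(x,-y)$. For a pair $h$ and an even Lipschitz function $\eta\ge0$, define on $B_\rho$
$$U[h]=\operatorname{med}(y+\varepsilon h_+,\,0,\,y+\varepsilon h_-)=(y+\varepsilon h_+)^+-(y+\varepsilon h_-)^-,$$
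$$\tilde v=\operatorname{med}\big(U[h-\eta],\,v,\,U[h+\eta]\big),\qquad Z=\{\tilde v\ne v\}.$$
In the odd case $\tilde v$ is odd. Note that $\tilde v=v$ wherever $\eta\ge M+\sup|h_\pm|$.

If $\tilde v=v$ near $\partial B_\rho$, we can extend it by $v$ and use it as a competitor. This gives
$$E(v;Z)-C\varepsilon^5\le E(\tilde v;Z)\le\varepsilon^2\sum_\pm\mu_\pm^2\int_{Z\cap\{\pm y\ge-C\varepsilon\}}\big(|\nabla h_\pm|+|\nabla\eta|\big)^2 .\tag{5}$$
To check the second inequality, note that on $Z\cap\{\tilde v>0\}$ we have $\tilde v=y+\varepsilon(h_+\pm\eta)$ and $y\ge-C\varepsilon$. The set $Z\cap\{\tilde v<0\}$ is analogous. On $Z\cap\{\tilde v=0\}$ the weight vanishes in case (I). In case (II) the formula $\tilde v=y+\varepsilon(h_+\pm\eta)$ still holds there, and $m\le\mu_+^2$.

### Step 3. Compactness

Let $w_\varepsilon=(v-y)/\varepsilon$, so that $|w_\varepsilon|\le M$. On a disc $G\Subset B_1\setminus\Sigma$, the function $v$ eventually has a strict sign. Compare it with its harmonic replacement in $G$, and also in the reflected disc in the odd case. This shows that $w_\varepsilon$ differs from a harmonic function bounded by $M$ by $O(\varepsilon^{3/2})$ in $H^1_0(G)$. The difference is locally $C/\varepsilon$-Lipschitz, so it is locally uniformly $O(\varepsilon^{1/4})$. Thus, along a subsequence, $w_\varepsilon$ converges locally uniformly in $B_1\setminus\Sigma$ to a harmonic function $w$ with $|w|\le M$.

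Let $D=B_{3/4}$ and $D_\pm=D\cap\{\pm y>0\}$. Apply (5) with $h=0$, and with $\eta=0$ on $D$ and $\eta=M$ near $\partial B_1$. Since $v=y$ on $D\setminus Z$, we get
$$E(v;D)\le C\varepsilon^2 .$$
Now write
$$\nabla w_\varepsilon=\mathbf 1_{\{v\ne0\}}\nabla w_\varepsilon-\varepsilon^{-1}\mathbf 1_{\{v=0\}}\,e .$$
The first term is bounded in $L^2(D)$. The nonnegative functions $\varepsilon^{-1}\mathbf 1_{\{v=0\}}$ are supported in $\{|y|\le M\varepsilon\}$. In case (II) their integrals over $D$ are at most $C\varepsilon/m\to0$.

Passing to the limit in distributions, we find that $w$ belongs to the following class $\mathcal K$. It consists of the bounded functions $h\in H^1(D\setminus\Sigma)$ whose traces satisfy
$$h(x,0^+)\le h(x,0^-),\quad\text{with equality in case (II)},$$
and which are odd in the odd case.

Every $h\in\mathcal K$ defines a pair with $h_\pm=h$ on $D_\pm$. In case (II), take $h_\pm=h$. In case (I), let $h^*(x,y)=h(x,-y)$, and set $h_+=\min(h,h^*)$ on $D_-$ and $h_-=\max(h,h^*)$ on $D_+$.

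### Step 4. The limit is a minimizer

Let $\bar\mu$ be the function equal to $\bar\mu_\pm=\lim\mu_\pm$ on $D_\pm$. We claim that
$$\int_{D\setminus\Sigma}\bar\mu^2|\nabla w|^2\le\int_{D\setminus\Sigma}\bar\mu^2|\nabla h|^2\quad\text{if }h\in\mathcal K\text{ and }h=w\text{ near }\partial D.\tag{6}$$
Take $\eta>0$ on $\overline D$, with $\eta\ge M+\sup|h|$ near the two points of $\partial D\cap\Sigma$. By the locally uniform convergence of $w_\varepsilon$, eventually $\tilde v=v$ near $\partial D$, so (5) applies.

A point off $\Sigma$ eventually belongs to $Z$ if $|w-h|>\eta$ there, and eventually does not if $w=h$ there. Divide (5) by $\varepsilon^2$. Weak lower semicontinuity on the left and dominated convergence on the right give
$$\int_{\{|w-h|>\eta\}}\bar\mu^2|\nabla w|^2\le\int_{\{w\ne h\}}\bar\mu^2\big(|\nabla h|+|\nabla\eta|\big)^2 .$$
Points have zero capacity, so we can let $\eta\to0$ in $H^1$ and a.e. Since $\nabla w=\nabla h$ a.e. on $\{w=h\}$, this proves (6).

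### Step 5. Regularity of the limit

On $D_+$ put $S=\bar\mu_+^2w+\bar\mu_-^2w^*$ and $T=w^*-w$. Then
$$(\bar\mu_+^2+\bar\mu_-^2)\int_{D\setminus\Sigma}\bar\mu^2|\nabla w|^2=\int_{D_+}|\nabla S|^2+\bar\mu_+^2\bar\mu_-^2\int_{D_+}|\nabla T|^2 .$$
The conditions defining $\mathcal K$ become $T\ge0$ or $T=0$ on $\Sigma$, together with $S\equiv0$ in the odd case.

Identify $\mathbb R^2$ with $\mathbb C$, and let $f$ be either $S$ or $T$. If $X\in C_c^\infty(D;\mathbb C)$ is real on $\Sigma$, then composing $f$ with $z+tX(z)$ preserves these conditions for small $|t|$. By (6), the first variation of $\int_{D_+}|\nabla f|^2$ vanishes. That is,
$$\operatorname{Re}\int_{D_+}\Phi\,\partial_{\bar z}X=0,\qquad\Phi=(f_x-if_y)^2 .$$
Extend $\Phi$ to $D$ by $\Phi(\bar z)=\overline{\Phi(z)}$. For arbitrary $X\in C_c^\infty(D;\mathbb C)$, testing with $X(z)+\overline{X(\bar z)}$ gives $\operatorname{Re}\int_D\Phi\,\partial_{\bar z}X=0$. By Weyl's lemma, $\Phi$ is holomorphic in $D$.

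Since $|\nabla f|^2=|\Phi|$, the function $f$ is Lipschitz on $D_+\cap B_{1/2}$. If $\Phi(0)=0$, then $|\nabla f|\le C|z|^{1/2}$. Otherwise the continuous function $f_x-if_y$ is a branch of $\sqrt\Phi$ near $0$, so $f$ is smooth up to $\Sigma$ there. In both cases $f$ is affine up to an error $O(|z|^{3/2})$.

Hence $w$ is Lipschitz on each $D_\pm\cap B_{1/2}$, and there are affine $P_\pm$ with
$$|w-P_\pm|\le C|z|^{3/2}\quad\text{on }D_\pm\cap B_{1/2}.\tag{7}$$
The trace condition gives $P_--P_+\ge-C|x|^{3/2}$ on $\Sigma$ near $0$. So either $P_+(0)<P_-(0)$, or $P_+=P_-$ on $\Sigma$. If $w$ is odd, then $P_+=-P_-$ on $\Sigma$.

### Step 6. Uniform convergence

Work in $B_{1/2}$, and let $h$ be the Lipschitz pair defined by $w$. For $0<t\le1$, apply Step 2 with $\eta=9M|z|^2+t$. Call the resulting competitor $v_t$ and the resulting set $Z_t$. Put
$$f_t=|v-v_t|,\qquad Y(t)=\varepsilon^{-1}\int f_t .$$
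The functions $f_t$ are uniformly Lipschitz, vanish near $\partial B_{1/2}$, are nonincreasing in $t$, and satisfy $f_t\le2M\varepsilon$. For fixed $t$, Step 3 and dominated convergence give $Y(t)\to0$ as $\varepsilon\to0$. We claim that, for small $\varepsilon$,
$$-Y'(t)\ge c\,Y(t)^{2/3}\quad\text{for a.e. }t\text{ with }Y(t)\ge\varepsilon^3.\tag{8}$$

For such $t$ we have $|Z_t|\ge c\varepsilon^3$, so (5) gives $E(v;Z_t)+E(v_t;Z_t)\le C\varepsilon^2|Z_t|$. By Cauchy–Schwarz, the function
$$R=\big(|\nabla v-e|\,\mathbf 1_{\{v\ne0\}}+|\nabla v_t-e|\,\mathbf 1_{\{v_t\ne0\}}\big)\mathbf 1_{Z_t}$$
satisfies $\int R\le C\varepsilon|Z_t|$.

Write $f_t=g_++g_-$ with $g_\pm=|v^\pm-v_t^\pm|$. Let $N_\pm$ be the symmetric difference of $\{\pm v>0\}$ and $\{\pm v_t>0\}$. Checking the possible signs of $v$ and $v_t$ shows that
$$|\nabla g_\pm\mp e\,\mathbf 1_{N_\pm}|\le R\quad\text{a.e.}$$
Since $\int\nabla g_\pm=0$, we obtain $|N_\pm|\le\int R$, and then $\int|\nabla g_\pm|\le2\int R$. The Sobolev inequality $\|f_t\|_{L^2}\le C\|\nabla f_t\|_{L^1}$ now gives
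$$Y(t)\le\varepsilon^{-1}|Z_t|^{1/2}\|f_t\|_{L^2}\le C|Z_t|^{3/2}.$$
On $Z_t\cap\{v_t\ne0\}$ we have $\partial_tf_t=-\varepsilon$, and the rest of $Z_t$ lies in $N_+\cup N_-$. Hence $-Y'(t)\ge(1-C\varepsilon)|Z_t|$, which proves (8).

Fix $t\le1/2$. If $Y(2t)\ge\varepsilon^3$, integrating (8) over $[t,2t]$ gives $Y(t)\ge ct^3$, which is false for small $\varepsilon$. So eventually $\int f_{2t}\le\varepsilon^4$, and the Lipschitz bound gives $f_{2t}\le C\varepsilon^{4/3}$. Since $|v_{2t}-U[h]|\le\varepsilon(9M|z|^2+2t)$ and $t$ is arbitrary,
$$|v-U[h]|\le\varepsilon\big(9M|z|^2+o(1)\big).$$

Finally, $U[h]^\pm=(y+\varepsilon h_\pm)^\pm$. This function and $(y+\varepsilon P_\pm)^\pm$ both vanish where $\pm y\le-C\varepsilon$. Elsewhere $|h_\pm-P_\pm|\le C|z|^{3/2}+C\varepsilon$, by (7) and the Lipschitz continuity of $h_\pm$. This proves (3). ∎

## 3. Proof of Theorem A

By symmetry it suffices to treat $\Omega=\{u>0\}$. Let $\Gamma=\partial\Omega$ and $\alpha=\delta/5$. Fix a point of $\Gamma\cap B_1$ and move it to the origin. All points and discs below lie in a small fixed neighbourhood of it.

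Let $J_p$ denote $J$ with its coefficients frozen at $p$. For $p$ and $\tilde u$ as in (1),
$$J_p(u;B_r(p))\le J_p(\tilde u;B_r(p))+Cr^{2+\delta}.\tag{9}$$
Indeed, we may assume $J_p(\tilde u;B_r(p))\le J_p(u;B_r(p))\le Cr^2$, and then all the errors are $O(r^{2+\delta})$. We will use only (9). It survives linear changes of coordinates, with a different $C$, so we may assume $A(0)=I$. Let $L$ be the Lipschitz constant of $u$.

### Nondegeneracy

**Lemma 2.** *There is $c_0>0$ such that the following hold for $p\in\partial\{u\ne0\}$ and for either sign.*

**(a)** *If $q\in\overline{\{\pm u>0\}}$ and $B_\rho(q)\subset B_r(p)$, then $\sup_{B_\rho(q)}u^\pm\ge c_0\rho-Cr^{1+\delta/2}$.*

**(b)** *Let $\ell$ be affine with $|\nabla\ell|=1$, and let $r^{\delta/2}\le\sigma\le c$. If $u^\pm\le\sigma r$ on $B_{2r}(p)\cap\{\ell\le0\}$, then $\ell>-C\sigma r$ on $B_r(p)\cap\overline{\{\pm u>0\}}$.*

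**(c)** *Let $p_k\in\Gamma$ and $r_k\to0$. If $u^\pm(p_k+r_kz)/r_k\to(\xi\cdot z)^+$ uniformly in $B_1$, with $\xi\ne0$, then $c_0\le|\xi|\le L$.*

*Proof.* Take the sign $+$. Let $N=\sup_{B_\rho(q)}u^+$ and $\zeta=(2|z-q|/\rho-1)^+$. Using the competitor $\min(u,N\zeta)$ in $B_\rho(q)$, we get from (9)
$$|\Omega\cap B_{\rho/2}(q)|\le C(N/\rho)^2\,|\Omega\cap B_\rho(q)|+Cr^{2+\delta}.\tag{10}$$

First take $q=p\in\Gamma$ and $\rho=r$, and put $d_p(r)=r^{-2}|\Omega\cap B_r(p)|$. Lipschitz continuity gives $(N/r)^2\le Cd_p(r)$, so
$$d_p(r/2)\le Cd_p(r)^2+Cr^\delta .$$
Thus there is $\kappa\in(0,1)$ such that, for small $r$, the bound $d_p(r)\le\kappa$ implies $d_p(2^{-j}r)\le\kappa$ for all $j$. This is impossible if $p$ lies on the boundary of a disc contained in $\Omega$. Such points are dense in $\Gamma$, so $d_p(r)\ge\kappa$ for all $p\in\Gamma$.

For any $q\in\overline\Omega$, the disc $B_{\rho/4}(q)$ either lies in $\Omega$ or meets $\Gamma$. So the left side of (10) is at least $c\rho^2$, which proves (a).

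For (b), suppose that $q\in B_r(p)\cap\overline\Omega$ and $\ell(q)\le-K\sigma r$. Then (a), applied to $B_{K\sigma r}(q)\subset B_{2r}(p)$, gives $1\ge c_0K-C$. This is false for a large constant $K$.

For (c), the upper bound is clear. For the lower bound, apply (a) with $q=p_k+sr_k\xi$ and $\rho=r_k/2$. Let $k\to\infty$, and then $s\to0^+$. ∎

### Flatness

For $p\in\Gamma$, we say that $u$ is *$\varepsilon$-flat in $B_r(p)$* if there are an affine $\ell$ with $|\nabla\ell|=1$ and slopes $\mu_\pm\in[c_0/2,2L]$ such that one of the following holds in $B_r(p)$.

* **Type T (two planes).** The problem is two-phase, and $|u-\mu_+\ell^++\mu_-\ell^-|\le\varepsilon r$.
* **Type W (wall).** $|u^+-\mu_+\ell^+|\le\varepsilon r$, and $\{u>0\}\subset\{\ell>0\}\subset H\cap\{u\ge0\}$.

In type W, the wall $\{\ell=0\}$ may be $\partial H$ or a fictitious one. In both types $|\ell(p)|\le C\varepsilon r$, because $u(p)=0$ and $p\in\overline\Omega$.

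**Lemma 3.** *For every $\varepsilon>0$ there are arbitrarily small $r$ such that $u$ is $\varepsilon$-flat in $B_r(0)$.*

*Proof.* Let $u_r(z)=u(rz)/r$, and let $\hat u_r$ be the one-homogeneous extension of its trace on $\partial B_1$. This gives an admissible competitor, because $H$ is convex and $0\in\overline H$. Weiss's function
$$W(r)=J_0(u_r;B_1)-\int_{\partial B_1}u_r^2$$
is bounded and locally Lipschitz. Direct differentiation gives
$$rW'(r)=2\big(J_0(\hat u_r;B_1)-J_0(u_r;B_1)\big)+\int_{\partial B_1}(z\cdot\nabla u_r-u_r)^2 .$$
By (9), the first term is at least $-Cr^\delta$. So $|z|^{-4}(z\cdot\nabla u-u)^2$ is integrable near $0$. By scaling, $z\cdot\nabla u_r-u_r\to0$ in $L^2_{\rm loc}$. Hence a subsequence of $u_r$ converges locally uniformly to a one-homogeneous function $u_0$. By Lemma 2(a), $u_0^+\not\equiv0$.

Suppose that $u_0>0$ a.e. in a disc $G$. Then $rG\subset H$ for small $r$, so the harmonic replacement $g_r$ of $u_r$ in $G$ is admissible. The $g_r$ converge uniformly to a harmonic function. It is positive in $G$, since $u_0\not\equiv0$ on $\partial G$ by homogeneity. The volume terms of $u_r$ and $g_r$ therefore have the same limit, and (9) gives $\int_G|\nabla(u_r-g_r)|^2\to0$. So $u_0$ is harmonic in $G$. The same holds if $u_0<0$ a.e. in $G$.

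The trace $\phi$ of $u_0$ on the unit circle thus solves $\phi''+\phi=0$ where $\phi\ne0$. So each component of $\{u_0\ne0\}$ is a half-plane on which $u_0$ is linear. There cannot be two positive components, for then $u_0$ would be harmonic with a minimum at $0$. Therefore
$$u_0=\mu_+\ell^+-\mu_-\ell^-,$$
with $\ell$ linear, $|\nabla\ell|=1$, $\mu_+>0$ and $\mu_-\ge0$. By Lemma 2(c), the nonzero slopes lie in $[c_0,L]$.

If $\mu_->0$, we get type T. If $0\in\partial H$, then $\{\ell>0\}=H$ and we get type W. Otherwise $0\in H$ and $\mu_-=0$, so $u\ge0$ near $0$ by Lemma 2(a). Lemma 2(b) then gives type W, with $\ell$ shifted by $o(r)$. ∎

**Lemma 4.** *There is $\varepsilon_0>0$ with the following property. If $p\in\Gamma$, $r^\alpha\le\varepsilon\le\varepsilon_0$, and $u$ is $\varepsilon$-flat in $B_r(p)$, then $u$ is $\theta^\alpha\varepsilon$-flat in $B_{\theta r}(p)$ for some $\theta\in[\varepsilon_0,1/2]$.*

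*Proof.* Otherwise there is a counterexample $(p,r,\varepsilon)$ for each $\varepsilon_0=1/k$. We may assume that all are of the same type. It suffices to find a fixed $\theta$ for which the conclusion holds along a subsequence. Constants below do not depend on $k$ or $\theta$.

Let $p'$ be the projection of $p$ on $\{\ell=0\}$, and set
$$F(z)=p'+c_1rA(p)^{1/2}Oz .$$
Here $c_1>0$ is a constant so small that $F(\overline B_1)\subset B_r(p)$. The rotation $O$ is chosen so that $\ell\circ F=\lambda ry$, with $c\le\lambda\le C$.

In type T, a subsequence of the functions $(c_1r)^{-1}u\circ F$ satisfies the hypotheses of Proposition 1, by (9) and $r^\delta\le\varepsilon^5$.

In type W, these functions are nonnegative on the upper half-disc and vanish on $\Sigma$. We extend them oddly from that half-disc. If $\tilde u$ is an odd competitor, then $|\tilde u|$ is an admissible replacement in the upper half-disc, and it has half the energy of $\tilde u$ when we take $Q_-=Q_+$. So the odd case of Proposition 1 applies.

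Define affine functions $\ell_\pm$ by $\ell_\pm\circ F=\lambda r(y+\varepsilon P_\pm)$. For fixed small $\theta$ and large $k$, (3) gives
$$|u^\pm-\mu_\pm(\ell_\pm)^\pm|\le C\theta^{3/2}\varepsilon r\quad\text{in }B_{2\theta r}(p),\tag{11}$$
where in type W only the upper sign is asserted. We have $|\nabla\ell_\pm|\to1$. By Lemma 2(c), the limits of the slopes in use lie in $[c_0,L]$. So the new slopes below lie in $[c_0/2,2L]$ for large $k$.

*Contact: $P_+=P_-$ on $\Sigma$.* Write $P_\pm=P(x)+b_\pm y$, and define $\ell'$ by $\ell'\circ F=\lambda r(y+\varepsilon P(x))$. Then
$$\ell_\pm=(1+\varepsilon b_\pm)\ell'+O(\varepsilon^2r).$$
In type W we have $P=0$, so $\ell'=\ell$ and the wall does not move. By (11), $u$ is $C\theta^{1/2}\varepsilon$-flat in $B_{\theta r}(p)$, of the same type as before.

*Separation: $P_+(0)<P_-(0)$.* In type W this means $P_+(0)<0$. So there is $\gamma>0$ such that, for small $\theta$ and large $k$, we have in $B_{\theta r}(p)$
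$$\ell_--\ell_+\ge\gamma\varepsilon r\quad\text{(type T)},\qquad\ell-\ell_+\ge\gamma\varepsilon r\quad\text{(type W)}.$$
Since $r^{\delta/2}=o(\varepsilon)$, Lemma 2(b) applies to (11). It gives $\tau=C\theta^{3/2}\varepsilon r$ such that, in $B_{\theta r}(p)$,
$$\ell_+>-\tau\ \text{ on }\{u>0\},\qquad\text{and, in type T,}\quad\ell_-<\tau\ \text{ on }\{u<0\}.$$
Take $\theta$ so small that $2\tau\le\gamma\varepsilon r$, and put $\ell'=\ell_++\tau$. On $\{\ell'>0\}$ we have $\ell_->\tau$ in type T, and $\ell>0$ in type W. In both types,
$$\{u>0\}\subset\{\ell'>0\}\subset H\cap\{u\ge0\}\quad\text{in }B_{\theta r}(p).$$
So $u$ is $C\theta^{1/2}\varepsilon$-flat of type W in this disc.

In either case it remains to fix $\theta$ so small that $C\theta^{1/2}\le\theta^\alpha$. ∎

### Conclusion

By Lemma 3, choose $r_0$ with $r_0^\alpha\le\varepsilon_0$ such that $u$ is $\varepsilon_0/2$-flat in $B_{2r_0}(0)$. Then $u$ is $\varepsilon_0$-flat in $B_{r_0}(p)$ for every $p\in\Gamma\cap B_{r_0}$.

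Lemma 4 preserves the condition $r^\alpha\le\varepsilon$, so it can be iterated. Consecutive radii are comparable. Hence for every $r\le r_0$ there is a vector $\xi(p,r)$, of length at least $c_0/2$, such that
$$\big|u^+(z)-\big(\xi(p,r)\cdot(z-p)\big)^+\big|\le Cr^{1+\alpha}\quad\text{in }B_r(p).$$
For any two vectors,
$$|\xi-\xi'|\le2\sup_{B_1}|(\xi\cdot z)^+-(\xi'\cdot z)^+|.\tag{12}$$
So $|\xi(p,r)-\xi(p,r/2)|\le Cr^\alpha$. Summing over dyadic radii gives a vector $\xi(p)$, with $|\xi(p)|\ge c_0/2$, such that
$$\big|u^+(z)-\big(\xi(p)\cdot(z-p)\big)^+\big|\le C|z-p|^{1+\alpha}\quad\text{in }B_{r_0}(p).\tag{13}$$
By Lemma 2(b), also
$$\xi(p)\cdot(z-p)\ge-C|z-p|^{1+\alpha}\quad\text{for }z\in\overline\Omega\text{ near }p.\tag{14}$$
For $p,q\in\Gamma$ near $0$ we conclude that
$$|\xi(p)\cdot(q-p)|\le C|q-p|^{1+\alpha},\qquad|\xi(p)-\xi(q)|\le C|p-q|^\alpha.\tag{15}$$
The first estimate is (13) and (14) at $z=q$. The second then follows from (12), by comparing the expansions (13) at $p$ and at $q$ on $B_{|p-q|}(q)$.

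Rotate so that $\xi(0)$ points in the direction $e$, and take a small square centred at $0$. By (13) its top side lies in $\Omega$, and by (14) its bottom side misses $\overline\Omega$. So each vertical segment of the square meets $\Gamma$. By (15) it does so exactly once, and $\Omega$ is the epigraph of a Lipschitz function $g$ in the square. Again by (15), $g$ is differentiable, with $g'(x)=-\xi_1(p)/\xi_2(p)$ at $p=(x,g(x))$, and $g'\in C^{0,\alpha}$. This proves Theorem A. ∎

## 4. Proof of Theorem B

We use the following earlier results of Bucur–Velichkov [BuV] and Bogosel–Velichkov [BoV], in the form recalled in [STV, §7.1]. For a solution of (2):

* each $u_i$, extended by zero, is Lipschitz on $\mathbb R^2$;
* no point belongs to three of the boundaries $\partial\Omega_i$;
* no point of $\partial\mathcal D$ belongs to two of them.

The reduction to Theorem A follows [STV]. Let $p_0\in\partial\Omega_i$, and let $G$ be a small disc centred at $p_0$. If $p_0\in\mathcal D$, then $G\subset\mathcal D$ and $G$ meets at most one other set $\Omega_j$. If $p_0\in\partial\mathcal D$, it meets no other set.

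Put $u=u_i-u_j$, $A=I$, $Q_+=q_i$ and $Q_-=q_j$. If there is no $\Omega_j$, put $u=u_i$ and $Q_-=1$. In that case it suffices to consider nonnegative competitors, and the terms with the lower sign below are omitted.

Let $p\in\partial\{u\ne0\}$ and $B_{2r}(p)\subset G$. Let $v\in H^1_0(\mathcal D)$ equal $u$ outside $B_r(p)$. Choose $\varphi_k\in C_c^\infty(G\cap\mathcal D)$ with $u+\varphi_k\to v$ in $H^1$. For $t>0$, the open sets $\{\pm(u+\varphi_k)>t\}$ can replace $\Omega_i$ and $\Omega_j$ in (2). Bound their eigenvalues using the test functions $(\pm(u+\varphi_k)-t)^+$. Letting $k\to\infty$ and then $t\to0$ gives
$$J(u;\mathbb R^2)\le\sum_\pm\left(\frac{\int|\nabla v^\pm|^2}{\int(v^\pm)^2}+Q_\pm|\{\pm v>0\}|\right).$$
Since $|u|\le Cr$ in $B_r(p)$, we have $\int(v^\pm)^2\ge1-Cr^4$. Thus, for small $r$,
$$J(u;\mathbb R^2)\le(1+Cr^4)J(v;\mathbb R^2).$$
Subtracting the common energy outside $B_r(p)$ gives (1) with $\delta=1$.

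If $p_0\in\mathcal D$, the two-phase case of Theorem A applies after rescaling. If $p_0\in\partial\mathcal D$, write $\mathcal D$ locally as $\{y>g(x)\}$ with $g\in C^2$. The map $(x,y)\mapsto(x,y-g(x))$ turns $u$ into a constrained one-phase almost-minimizer with $C^1$ coefficients, and Theorem A applies again. In both cases $\partial\Omega_i$ is $C^{1,1/5}$ near $p_0$. ∎
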